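\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fin}{\hfill$\Box$\medskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Good measures for fractional elliptic equations\\[2mm] with gradient absorption}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the nonnegative measures $\nu$ for which the equation (E1) $(-\Delta)^\alpha u+g(|\nabla u|)=\nu$ in a bounded $C^2$ domain $\Omega\subset\R^N$, with (E2) $u=0$ in $\Omega^c$, has a weak solution. Here $\alpha\in(1/2,1)$, $\nu$ integrates $\dist(\cdot,\Omega^c)^\alpha$, and the growth indices of $g$ lie in $(1,2\alpha)$. A solution exists if and only if a Wolff potential of $\nu$ is finite $\nu$-almost everywhere. For $g(t)=t^p$ with $\frac{N}{N-2\alpha+1}\le p<2\alpha$, this means that $\nu$ does not charge the sets of zero Bessel capacity $C_{2\alpha-1,p'}$. For subcritical $g$ every such measure is allowed, which extends a theorem of Chen and V\'eron to the optimal weight. We also identify the reduced measure and prove a uniqueness theorem.
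\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a bounded $C^2$ domain of $\R^N$, $N\ge2$, let $\alpha\in(1/2,1)$, and let $g:\R_+\to\R_+$ be continuous with $g(0)=0$. We ask for which nonnegative measures $\nu$ one can solve
\begin{equation}\label{P}
\begin{array}{rl}
(-\Delta)^\alpha u+g(|\nabla u|)=\nu&\quad\mbox{in }\Omega,\\[1mm]
u=0&\quad\mbox{in }\Omega^c.
\end{array}
\end{equation}
Throughout the paper
$$\rho(x)=\dist(x,\Omega^c),\qquad s=2\alpha-1,\qquad p^*_\alpha=\frac N{N-s}\in(1,2\alpha).$$
We write $\M(\Omega,\rho^\beta)$ for the Radon measures in $\Omega$ with $\int\rho^\beta d|\nu|<\infty$, and $\M_+(\Omega,\rho^\beta)$ for the nonnegative ones. The Green kernel of $(-\Delta)^\alpha$ in $\Omega$ is $G$, and $\G[\nu]=\int G(\cdot,y)d\nu(y)$. The largest space on which $\G$ is defined is $\M(\Omega,\rho^\alpha)$.

For absorption terms depending on $u$ the answer is classical. B\'enilan and Brezis \cite{BB} solved $-\Delta u+|u|^{p-1}u=\nu$ for all bounded measures when $p<\frac N{N-2}$. For larger $p$, Baras and Pierre \cite{BP} showed that a solution exists exactly when $\nu$ vanishes on the sets of zero capacity $C_{2,p'}$. Brezis, Marcus and Ponce \cite{BMP} called a measure \emph{good} if the problem is solvable, and introduced the \emph{reduced measure}, which is the datum of the largest subsolution. Fractional versions of the first two results are due to Chen and V\'eron \cite{CV2}.

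Less is known for gradient terms. For the Laplacian, Nguyen-Phuoc and V\'eron \cite{NV} treated subcritical $g$. Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} proved that a good measure for $-\Delta u+|\nabla u|^p=\nu$ vanishes on the sets of zero capacity $C_{1,p'}$, and obtained partial existence results for supercritical $p$. For (\ref{P}), the main theorem of Chen and V\'eron \cite[Theorem 1.1]{CV} gives a nonnegative solution when $\nu\in\M_+(\Omega,\rho^\beta)$, $0\le\beta<2\alpha-1$, and
\begin{equation}\label{sub}
\int_1^\infty g(t)t^{-1-p^*_\alpha}dt<\infty.
\end{equation}
They proved uniqueness for a Dirac mass and $g(t)=t^p$, $1\le p<p^*_\alpha$, and left the general question open. Later work has dealt mostly with source terms, see Abdellaoui and Peral \cite{AP} and da Silva, Ochoa and Silva \cite{DOS}. In particular \cite{AP} contains a comparison principle, uniqueness for $L^1$ data when $p<p^*_\alpha$, and existence for $p\ge p_\alpha^*$ under regularity and smallness conditions on the data. To our knowledge, the good measures for a gradient absorption with $p^*_\alpha\le p<2\alpha$ have not been characterized before, even for the Laplacian.

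\begin{definition}
A function $u$ is a weak solution (resp.\ subsolution) of (\ref{P}) if $u=\G[\tau]$ for some $\tau\in\M(\Omega,\rho^\alpha)$, $g(|\nabla u|)\in L^1(\Omega,\rho^\alpha dx)$, and
$$\tau+g(|\nabla u|)=\nu\qquad(\mbox{resp. }\le\nu).$$
\end{definition}

By the linear theory of \cite{CV2}, these solutions are the weak solutions of \cite[Definition 1.1]{CV}. We compare $g$ with functions $\Phi$ of the following type.

\begin{itemize}
\item[$(A)$] $\Phi(0)=0$, $\Phi>0$ on $(0,\infty)$, and there are $1<p_1\le p_2<2\alpha$ such that $t^{-p_1}\Phi(t)$ is nondecreasing and $t^{-p_2}\Phi(t)$ is nonincreasing.
\end{itemize}
For a nonnegative Radon measure $\nu$ in $\Omega$, extended by zero, put
\begin{equation}\label{W}
\W^R_\Phi[\nu](x)=\int_0^R\Phi\left(\frac{\nu(B_r(x))}{r^{N-s}}\right)\frac{r^{N-1}}{\nu(B_r(x))}\,dr,
\end{equation}
the integrand being $0$ when $\nu(B_r(x))=0$, and
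$$S_\nu=\{x\in\Omega:\ \W_\Phi^{\rho(x)/2}[\nu](x)=\infty\}.$$
The set $S_\nu$ carries the whole obstruction to solvability.

\begin{teo}\label{T1}
Let $\Phi$ satisfy $(A)$ and let $\nu\in\M_+(\Omega,\rho^\alpha)$.\smallskip

\noindent(i) If $g\le c(1+\Phi)$ for some $c>0$ and $\nu(S_\nu)=0$, then (\ref{P}) has a weak solution $u_\nu$ with $0\le u_\nu\le\G[\nu]$. It is the largest weak subsolution.\smallskip

\noindent(ii) If $\Phi\le c(1+g)$ for some $c>0$ and (\ref{P}) has a weak solution, of any sign, then $\nu(S_\nu)=0$.\smallskip

\noindent(iii) If both growth conditions hold and $\nu(S_\nu)$ is arbitrary, then (\ref{P}) has a largest weak subsolution, and it solves (\ref{P}) with $\nu$ replaced by $\nu^*=\chi_{\Omega\setminus S_\nu}\nu$.
\end{teo}

In the two main examples the criterion becomes explicit.

\begin{teo}\label{T2}
(i) Let $g$ be nondecreasing. Then (\ref{P}) has a nonnegative weak solution for every $\nu\in\M_+(\Omega,\rho^\alpha)$ if and only if (\ref{sub}) holds.\smallskip

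\noindent(ii) Let $g(t)=t^p$ with $p^*_\alpha\le p<2\alpha$, $p'=\frac p{p-1}$, and $\nu\in\M_+(\Omega,\rho^\alpha)$. Then (\ref{P}) has a weak solution if and only if $\nu$ vanishes on the Borel sets of zero Bessel capacity $C_{2\alpha-1,p'}$. In that case it has a nonnegative one.
\end{teo}

Part (i) replaces the restriction $\beta<2\alpha-1$ of \cite{CV} by the optimal value $\beta=\alpha$, with the same critical exponent. Monotonicity of $g$ is not in the statement of \cite[Theorem 1.1]{CV}, but it is used in the proof there, where an inequality is integrated against $dg$. For nonmonotone $g$, our existence result applies when $t\mapsto\max_{[0,t]}g$ satisfies (\ref{sub}).

When the integral (\ref{W}) converges uniformly, we also obtain uniqueness.

\begin{teo}\label{T3}
Let $\Phi$ satisfy $(A)$ and suppose that
\begin{equation}\label{lip}
|g(t)-g(t')|\le c\,\frac{\Phi(1+t+t')}{1+t+t'}\,|t-t'|,\qquad\forall t,t'\ge0.
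\end{equation}
If $\nu\ge0$ is a bounded measure and
\begin{equation}\label{unif}
\lim_{R\to0}\ \sup_{x\in\R^N}\W^R_\Phi[\nu](x)=0,
\end{equation}
then (\ref{P}) has exactly one nonnegative weak solution. In particular, this holds for every bounded $\nu\ge0$ when $g$ is convex and satisfies (\ref{sub}).
\end{teo}

For $g(t)=t^p$, $1<p<2\alpha$, condition (\ref{unif}) holds if $\nu(B_r(x))\le Cr^d$ with $d>N-sp'$. Theorems \ref{T1} and \ref{T2} are also valid for $\alpha=1$, $N\ge3$, as explained at the end of Section 3. We do not settle existence for $p\ge2\alpha$, nor uniqueness for an arbitrary good measure.

The existence proof in \cite{CV} rests on a Marcinkiewicz estimate of the gradient, which cannot reach beyond $p^*_\alpha$. We use instead the sign of the solution. If $u\ge0$, then $\sigma=g(|\nabla u|)$ satisfies $\G[\sigma]\le\G[\nu]$, so that $\int\phi\,d\sigma\le\int\phi\,d\nu$ for all nonnegative $\alpha$-superharmonic $\phi$. The key observation is that, because $p_2<2\alpha$, the Wolff potentials of all such $\sigma$ have a common $\alpha$-superharmonic majorant which is finite outside $S_\nu$. Where the majorant is small, a Wolff type inequality prevents $\sigma$ from concentrating. Where it is large, we use it as the test function $\phi$.

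Section 2 collects the linear tools and constructs this majorant. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4.

\section{Preliminaries}

Balls are open, functions are identified with the measures having them as densities, and $\norm\omega$ is the total mass of $\omega$. The letter $C$ denotes constants which may change from line to line, and $\asymp$ denotes a two-sided estimate.

\subsection{Green potentials}

By \cite{CS,K} and \cite[Corollary 3.3]{BKN} (see also \cite[Section 2]{BJ}), for $x\ne y$ in $\Omega$,
\begin{equation}\label{G1}
G(x,y)\asymp\frac{|x-y|^{2\alpha-N}\rho^\alpha(x)\rho^\alpha(y)}{\max\{\rho(x),\rho(y),|x-y|\}^{2\alpha}},\qquad
|\nabla_xG(x,y)|\le\frac{C\,G(x,y)}{\min\{\rho(x),|x-y|\}}.
\end{equation}
Since $2\alpha>1$, these imply
\begin{equation}\label{G2}
|\nabla_xG(x,y)|\le C|x-y|^{s-N}\min\left\{\frac{\rho^\alpha(y)}{\rho^\alpha(x)},\ 1+\frac{|x-y|}{\rho(x)}\right\}.
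\end{equation}
The function $\eta=\G[1]$ is continuous and $\eta\asymp\rho^\alpha$. For $\tau\in\M(\Omega,\rho^\alpha)$ we have $\norm{\G[\tau]}_{L^1}\le\int\eta\,d|\tau|$, and $\int\G[\tau](-\Delta)^\alpha\zeta\,dx=\int\zeta\,d\tau$ for all $\zeta\in C_c^\infty(\Omega)$.

\begin{lemma}\label{compact}
For each open $O\Subset\Omega$, the operator $\G$ is compact from $\M(\Omega,\rho^\alpha)$ to $W^{1,1}(O)$, and $\nabla\G[\tau]=\int\nabla_xG(\cdot,y)d\tau(y)$.
\end{lemma}
{\it Proof.} Let $v_y=\rho^{-\alpha}(y)G(\cdot,y)$ and let $y_n\to y\in\bar\Omega$. The functions $v_{y_n}$ are bounded in $L^1(\R^N)$ and $\alpha$-harmonic in $\Omega\setminus\{y_n\}$. By interior estimates a subsequence converges in $C^1_{loc}(\Omega\setminus\{y\})$. In $O$ we have $v_{y_n}+|\nabla v_{y_n}|\le C|\cdot-y_n|^{s-N}$, so it converges in $W^{1,1}(O)$ by Vitali's theorem. Hence the closed convex hull of $\{\pm v_y:y\in\Omega\}$ is compact in $W^{1,1}(O)$. It contains the Bochner integral $\G[\tau]=\int v_y\,\rho^\alpha(y)d\tau(y)$ whenever $\int\rho^\alpha d|\tau|\le1$.\fin

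Let $P_t$ be the Dirichlet heat semigroup of $(-\Delta)^\alpha$ in $\Omega$, so that $\G=\int_0^\infty P_t\,dt$. Let $\cS$ be the cone of lower semicontinuous functions $\phi:\Omega\to[0,\infty]$ such that $P_t\phi\le\phi$ for all $t>0$. It contains the nonnegative constants, $\eta$, the functions $G(x,\cdot)$ for $x\in\Omega$, and the functions $|x-\cdot|^{2\alpha-N}$ for $x\in\R^N$. It is stable under finite minima, countable sums and integration with respect to a parameter. By Jensen's inequality it is also stable under composition with continuous, concave, nondecreasing functions $\R_+\to\R_+$.

For $\sigma,\nu\in\M_+(\Omega,\rho^\alpha)$ we write $\sigma\prec\nu$ if $\G[\sigma]\le\G[\nu]$ a.e. The next fact is classical in balayage theory.

\begin{lemma}\label{bal}
If $\sigma\prec\nu$, then $\int\phi\,d\sigma\le\int\phi\,d\nu$ for all $\phi\in\cS$.
\end{lemma}
{\it Proof.} By truncation we may take $\phi$ bounded. Put $f_t=(\phi-P_t\phi)/t\ge0$. Then $\G[f_t]=\frac1t\int_0^tP_\theta\phi\,d\theta\le\phi$, and $\liminf_{t\to0}\G[f_t]\ge\phi$ everywhere by lower semicontinuity. By the symmetry of $G$,
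$$\int\G[f_t]d\sigma=\int f_t\G[\sigma]dx\le\int f_t\G[\nu]dx\le\int\phi\,d\nu,$$
and Fatou's lemma concludes.\fin

\begin{lemma}\label{comp}
Let $V\ge0$ vanish outside $\Omega$ and satisfy the Kato condition
\begin{equation}\label{kato}
\lim_{r\to0}\ \sup_{y\in\R^N}\int_{B_r(y)}|x-y|^{s-N}V(x)dx=0.
\end{equation}
If $\tau\in\M(\Omega,\rho^\alpha)$, $v=\G[\tau]$ and $\tau\le V|\nabla v|$, then $v\le0$ a.e.
\end{lemma}
{\it Proof.} Let $b=V\nabla v/|\nabla v|$, with $b=0$ where $\nabla v=0$. Bogdan and Jakubowski \cite[Theorem 1 and Section 3]{BJ} proved that, when $|b|$ satisfies (\ref{kato}), the Green kernel $\tilde G$ of $(-\Delta)^\alpha-b\cdot\nabla$ in $\Omega$ satisfies $\tilde G\asymp G$ and
\begin{equation}\label{pert}
\tilde G(x,y)=G(x,y)+\int_\Omega\tilde G(x,z)\,b(z)\cdot\nabla_zG(z,y)dz,\qquad x\ne y.
\end{equation}
By (\ref{G2}) and (\ref{kato}), $\int\eta(z)V(z)|\nabla_zG(z,y)|dz\le C\rho^\alpha(y)$. Also $\int\tilde G(x,z)dx\le C\eta(z)$. Thus for a.e.\ $x$ we may integrate (\ref{pert}) against $d\tau(y)$ and apply Fubini's theorem. This gives $v(x)=\int\tilde G(x,\cdot)\,d(\tau-V|\nabla v|)\le0$.\fin

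\subsection{Wolff type estimates}

Let $\Phi$ satisfy $(A)$, and put
$$\kappa_1=p_1-1,\qquad\kappa_2=p_2-1<s,\qquad\gamma=\min\{s\kappa_1,\,s-\kappa_2\}>0.$$
The function $h_0(t)=\Phi(t)/t$ satisfies $h_0(t')\le(1+t'/t)h_0(t)$. Its least concave majorant $h$ therefore lies between $h_0$ and $2h_0$. With $h(0)=0$, the function $h$ is continuous, nondecreasing and subadditive, and it inherits from $h_0$ the inequality
\begin{equation}\label{h}
h(\theta t)\le\max\{\theta^{\kappa_1},\theta^{\kappa_2}\}\,h(t),\qquad\theta,t\ge0.
\end{equation}
Our statements are unchanged if $\Phi$ is replaced by a comparable function, so from now on we take $\Phi(t)=th(t)$.

For $k,m\in\Z$ and a measure $\omega\ge0$, set $r_k=2^{-k}$ and
$$a_k[\omega](x)=r_k^{s-N}\omega(B_{r_k}(x)),\qquad w_k[\omega]=r_k^s\,h(a_k[\omega]),$$
$$I_m[\omega]=\sum_{k\ge m}a_k[\omega],\qquad W_m[\omega]=\sum_{k\ge m}w_k[\omega].$$
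We omit $\omega$ when it is clear. The integrand in (\ref{W}) equals $h(r^{s-N}\nu(B_r(x)))r^{s-1}$, so $C^{-1}\W_\Phi^{r_m}\le W_m\le C\W_\Phi^{2r_m}$. In particular, a point $x\in\Omega$ lies outside $S_\nu$ if and only if $W_m[\nu](x)<\infty$ for large $m$.

\begin{lemma}\label{diff}
Let $\mu,\nu$ be nonnegative Radon measures in $\Omega$. If $\mu(S_\mu)=0$, then $\mu(S_\nu)=0$. In particular $S_\nu$ has Lebesgue measure zero.
\end{lemma}
{\it Proof.} By the Besicovitch differentiation theorem, $\nu(B_r(x))/\mu(B_r(x))$ stays bounded as $r\to0$ for $\mu$-a.e.\ $x$. By (\ref{h}), such a point cannot lie in $S_\nu\setminus S_\mu$. For the Lebesgue measure $S_\mu$ is empty.\fin

The following estimate is a localized Orlicz form of Wolff's inequality \cite{HW}.

\begin{proposition}\label{wolff}
Let $\omega\ge0$ be a finite measure in $\R^N$ and let $F$ be a Borel set on which $W_{m-2}[\omega]\le\delta$. Then
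$$\int_F\Phi(I_m[\omega])dx\le C\delta\norm\omega,$$
where $C$ depends only on $N,\alpha,p_1,p_2$.
\end{proposition}
{\it Proof.} We first show that for $y\in\R^N$, $j,k\in\Z$ and $l=\min\{j,k\}$,
\begin{equation}\label{jk}
r_j^{s-N}\int_{B_{r_j}(y)}h(a_k(x))dx\le C2^{-\gamma|j-k|}w_{l-1}(y).
\end{equation}
If $k\le j$, then $a_k\le2^Na_{k-1}(y)$ in $B_{r_j}(y)$, and the left-hand side is at most $C2^{-s(j-k)}w_{k-1}(y)$. If $k>j$, Fubini's theorem shows that the mean of $a_k$ over $B_{r_j}(y)$ is at most
$$r_k^sr_j^{-N}\omega(B_{2r_j}(y))\le2^N2^{-s(k-j)}a_{j-1}(y).$$
By Jensen's inequality and (\ref{h}), the left-hand side is then at most $C2^{-s\kappa_1(k-j)}w_{j-1}(y)$. This proves (\ref{jk}).

By subadditivity, $\Phi(I_m)\le\sum_{j,k\ge m}a_jh(a_k)$. Moreover
$$\int_Fa_jh(a_k)dx=\int r_j^{s-N}\int_{F\cap B_{r_j}(y)}h(a_k(x))\,dx\,d\omega(y),$$
and the inner integral vanishes unless $\dist(y,F)<r_j\le r_l$. Summing (\ref{jk}) we get
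$$\int_F\Phi(I_m)dx\le C\int\sum_{l\ge m,\ r_l>\dist(y,F)}w_{l-1}(y)\,d\omega(y).$$
Given $y$ and $L\ge m$ with $r_L>\dist(y,F)$, choose $x\in F\cap B_{r_L}(y)$. For $l\le L$ we have $B_{r_{l-1}}(y)\subset B_{r_{l-2}}(x)$, hence $\sum_{l=m}^Lw_{l-1}(y)\le CW_{m-2}(x)\le C\delta$. The last integrand is therefore at most $C\delta$.\fin

Next we replace the characteristic function of a ball by a superharmonic kernel. Put
$$A_k[\omega](x)=r_k^{s-N}\int\min\left\{1,\left(\frac{r_k}{|x-y|}\right)^{N-2\alpha}\right\}d\omega(y)\ \ge\ a_k[\omega](x).$$
The condition $p_2<2\alpha$ makes the tail of this kernel harmless.

\begin{lemma}\label{hardy}
If $\omega\ge0$ is finite and $n\le m$, then in $\R^N$
$$\sum_{k\ge m}r_k^sh(A_k[\omega])\le CW_n[\omega]+C2^{-\gamma(m-n)}r_n^s\,h(r_n^{s-N}\norm\omega).$$
\end{lemma}
{\it Proof.} Note that $r_k^{s-N}(r_k/r_j)^{N-2\alpha}=2^{k-j}r_j^{s-N}$. Splitting the integral into dyadic annuli gives, for $k\ge n$,
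$$A_k\le C\sum_{j=n}^k2^{k-j}a_j+2^{k-n}r_n^{s-N}\norm\omega.$$
By subadditivity and (\ref{h}),
$$r_k^sh(A_k)\le C\sum_{j=n}^k2^{-(s-\kappa_2)(k-j)}w_j+2^{-(s-\kappa_2)(k-n)}r_n^sh(r_n^{s-N}\norm\omega).$$
It remains to sum over $k\ge m$.\fin

We can now construct the majorant announced in the introduction.

\begin{proposition}\label{major}
For $\nu\in\M_+(\Omega,\rho^\alpha)$ there are functions $\Psi_m\in\cS$, $m\in\Z$, such that\smallskip

\noindent(i) $\Psi_m(x)\to0$ as $m\to\infty$, for every $x\in\Omega\setminus S_\nu$;\smallskip

\noindent(ii) $W_m[\nu+\sigma](x)\le C\Psi_m(x)$ whenever $\sigma\prec\nu$ and $r_m\le\rho(x)/2$, with $C$ independent of $\sigma$, $m$ and $x$.
\end{proposition}
{\it Proof.} Define
$$\Gamma_k[\nu](x)=r_k^{s-N}\int_\Omega\min\{1,r_k^{N-2\alpha}G(x,y)\}d\nu(y),\qquad\Psi_m=\sum_{k\ge m}r_k^sh(\Gamma_k[\nu]).$$
The kernel $\min\{1,r_k^{N-2\alpha}G\}$ belongs to $\cS$ in each variable. Since $h$ is concave, $\Psi_m\in\cS$. By Lemma \ref{bal}, $\Gamma_k[\sigma]\le\Gamma_k[\nu]$ everywhere if $\sigma\prec\nu$. By (\ref{G1}), the kernel is bounded below by a positive constant when $|x-y|<r_k\le\rho(x)/2$. Hence $a_k[\nu+\sigma](x)\le C\Gamma_k[\nu](x)$ for $r_k\le\rho(x)/2$, which gives (ii).

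Let $x\in\Omega\setminus S_\nu$, let $\nu'$ be the restriction of $\nu$ to $B_{\rho(x)/2}(x)$, and let $c_x=\G[\nu-\nu'](x)$. By (\ref{G1}), $c_x<\infty$ and
$$\Gamma_k[\nu](x)\le CA_k[\nu'](x)+c_xr_k^{-1}.$$
The series $\sum_{k\ge0}r_k^sh(A_k[\nu'](x))$ converges by Lemma \ref{hardy}, and $r_k^sh(c_xr_k^{-1})\le r_k^{s-\kappa_2}h(c_x)$ for $k\ge0$. So $\Psi_m(x)$ is the tail of a convergent series, which gives (i).\fin

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\subsection{The necessary condition}

\begin{proposition}\label{nec}
Let $\tau\in\M(\Omega,\rho^\alpha)$ and $u=\G[\tau]$, and suppose $\Phi(|\nabla u|)\in L^1_{loc}(\Omega)$. Then $\tau^+(S_\nu)=0$ for every nonnegative Radon measure $\nu$ in $\Omega$.
\end{proposition}
{\it Proof.} For $\tau^+$-a.e.\ $z$ we have $\tau^-(B_r(z))/\tau^+(B_r(z))\to0$ as $r\to0$. So, up to a $\tau^+$-null set, $\Omega$ is a countable union of compact sets $F$, for each of which there is $m\ge0$ with $\dist(F,\Omega^c)>2r_m$ and
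\begin{equation}\label{dens}
\tau^-(B_r(z))\le4^{-N-1}\tau^+(B_r(z)),\qquad z\in F,\ 0<r\le r_m.
\end{equation}
Fix such $F$ and $m$, and let $\mu=\chi_F\tau^+$. By Lemma \ref{diff} it is enough to prove that $\int W_0[\mu]d\mu<\infty$. In this proof the constants may depend on $\tau$, $F$ and $m$.

Let $K=\{x:\dist(x,F)\le2r_m\}$, $v=\chi_K|\nabla u|$ and $f=1+\mathcal Mv$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. We have $\Phi(t)\asymp\int_0^th$ and $|\{\mathcal Mv>t\}|\le Ct^{-1}\int_{\{v>t/2\}}v$. Hence, by (\ref{h}),
$$\int\Phi(\mathcal Mv)dx\le C\int v\int_0^{2v}\frac{h(t)}t\,dt\,dx\le C\int\Phi(v)dx<\infty,$$
and $\Phi(f)\in L^1_{loc}(\R^N)$.\smallskip

\noindent{\it Step 1. We claim that $a_k[\mu]\le Cf$ in $\R^N$ for all $k\in\Z$.} This is clear if $k<m+2$ or $\dist(x,F)\ge r_k$. So let $k\ge m+2$ and $z\in F\cap B_{r_k}(x)$. Rescaling a fixed cut-off function, we get $\zeta\in C_c^\infty(B_{2r_k}(x))$ with $0\le\zeta\le1$, $\zeta=1$ in $B_{r_k}(x)$, and
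$$|(-\Delta)^\alpha\zeta(y)|\le Cr_k^N(r_k+|x-y|)^{-N-2\alpha},\qquad\int_{\R^N}(-\Delta)^\alpha\zeta\,dy=0.$$
Let $\bar u$ be the mean of $u$ over $B_{r_k}(x)$. Since $B_{r_m}(x)\subset K$, Poincar\'e's inequality and a telescoping sum give
$$r_j^{-N}\int_{B_{r_j}(x)}|u-\bar u|dy\le Cr_jf(x),\qquad m\le j\le k.$$
The case $j=m$ and $u\in L^1$ show that $|\bar u|\le Cf(x)$. We split $\R^N$ into $B_{r_k}(x)$, dyadic annuli and the complement of $B_{r_m}(x)$, and obtain
$$\int\zeta\,d\tau=\int_{\R^N}(u-\bar u)(-\Delta)^\alpha\zeta\,dy\le Cr_k^N\Big(1+\sum_{j=m}^kr_j^{-s}\Big)f(x)\le Cr_k^{N-s}f(x).$$
Since $B_{2r_k}(x)\subset B_{3r_k}(z)\subset B_{4r_k}(x)$, (\ref{dens}) gives $\int\zeta\,d\tau^-\le4^{-N-1}\tau^+(B_{4r_k}(x))$. Therefore
$$a_k[\tau^+](x)\le Cf(x)+\tfrac14a_{k-2}[\tau^+](x).$$
The condition $\dist(x,F)<r_k$ persists when $k$ decreases. We may thus iterate until the index is $m$ or $m+1$, where the last term is bounded by $C\tau^+(K)$. The claim follows.\smallskip

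\noindent{\it Step 2. Summation over the scales.} We use a dyadic argument in the spirit of Muckenhoupt and Wheeden \cite{MW}. Let $Q$ and $P$ denote dyadic cubes with side $\ell\le1$, and put $a_Q=\ell(Q)^{s-N}\mu(Q)$. By Step 1, $a_Q\le C_1f$ on $Q$. For every $P$ and $t>0$,
\begin{equation}\label{pack}
\sum_{Q\subset P,\ a_Q>t}|Q|\le\frac1t\sum_{Q\subset P}\ell(Q)^s\mu(Q)\le\frac Ct\,a_P|P|.
\end{equation}
Let $n(t)=\sum_{a_Q>t}|Q|$, and let $D$ be the union of the unit dyadic cubes meeting $F$. Applying (\ref{pack}) to these cubes gives $n(t)\le C/t$. If $t>\norm\mu$, no unit cube has $a_P>t$. The maximal cubes $P$ with $a_P>t$ then satisfy $a_P\le2^Nt$, by comparison with their parents. They are disjoint, so (\ref{pack}) gives $n(t)\le C|D\cap\{C_1f>t\}|$. Consequently
$$\sum_Q|Q|\Phi(a_Q)\le C\int_0^\infty n(t)h(t)dt\le C\int_0^{\norm\mu}\frac{h(t)}tdt+C\int_D\Phi(f)dx<\infty.$$
For $Q$ of side $r_k$, let $Q'$ have the largest $\mu$-measure among the $3^N$ dyadic cubes of side $r_k$ forming $3Q$. Then $a_k[\mu]\le3^Na_{Q'}$ on $Q$, so
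$$\int_Qw_k[\mu]d\mu\le Cr_k^s\mu(Q')h(a_{Q'})=C|Q'|\Phi(a_{Q'}).$$
Each cube occurs as $Q'$ at most $3^N$ times. Summing over $Q$ gives $\int W_0[\mu]d\mu<\infty$.\fin

\subsection{The sufficient condition and the reduced measure}

The next proposition bounds the mass that the absorption term can lose by concentration.

\begin{proposition}\label{conc}
Let $\nu\in\M_+(\Omega,\rho^\alpha)$ and $c>0$. Let $\Sigma$ be the set of nonnegative $\sigma\in L^1(\Omega,\rho^\alpha dx)$ such that
$$\sigma\prec\nu\qquad\mbox{and}\qquad\sigma\le c\big(1+\Phi(|\nabla\G[\nu-\sigma]|)\big)\ \mbox{ a.e.}$$
Then
$$\Lambda:=\lim_{M\to\infty}\ \sup_{\sigma\in\Sigma}\int_\Omega(\sigma-M)_+\,\eta\,dx\le\int_{S_\nu}\eta\,d\nu.$$
\end{proposition}
{\it Proof.} Fix small $\varepsilon,\delta>0$. The set $K=\{\eta\ge\varepsilon\}$ is compact in $\Omega$. For $m$ so large that $r_{m-2}\le\frac12\min_K\rho$, put
$$F=K\cap\{\Psi_{m-2}\le\delta\},\qquad\phi_m=\min\{\eta,\ \varepsilon+\delta^{-1}\norm\eta_{L^\infty}\Psi_{m-2}\}\in\cS.$$
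Let $\sigma\in\Sigma$. Since $\phi_m=\eta$ outside $F$, Lemma \ref{bal} gives
\begin{equation}\label{out}
\int_{\Omega\setminus F}\sigma\eta\,dx\le\int_\Omega\phi_m\,d\nu.
\end{equation}

Let $\omega=\eta\,(\nu+\sigma)$. By Lemma \ref{bal}, $\norm\omega\le2\int\eta\,d\nu$. By Proposition \ref{major}(ii), $W_{m-2}[\omega]\le C\delta$ on $F$. By (\ref{G2}), for a.e.\ $x\in K$,
$$|\nabla\G[\nu-\sigma](x)|\le C_\varepsilon\int|x-y|^{s-N}d\omega(y)\le C_\varepsilon\big(I_m[\omega](x)+r_m^{s-N}\norm\omega\big).$$
Hence $\sigma\le C_\varepsilon\Phi(I_m[\omega])+M_{\varepsilon,m}$ a.e.\ in $K$. Here $M_{\varepsilon,m}$ does not depend on $\sigma$, and $C_\varepsilon$ does not depend on $\sigma$, $m$ or $\delta$. For $M\ge M_{\varepsilon,m}$, Proposition \ref{wolff} yields
$$\int_F(\sigma-M)_+\,\eta\,dx\le C_\varepsilon\delta\int_\Omega\eta\,d\nu.$$
Together with (\ref{out}) this gives $\Lambda\le C_\varepsilon\delta\int\eta\,d\nu+\int\phi_md\nu$. Now $\phi_m\le\eta$, and $\phi_m\to\min\{\eta,\varepsilon\}$ outside $S_\nu$ by Proposition \ref{major}(i). Letting $m\to\infty$, we obtain
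$$\Lambda\le C_\varepsilon\delta\int_\Omega\eta\,d\nu+\int_\Omega\min\{\eta,\varepsilon\}d\nu+\int_{S_\nu}\eta\,d\nu.$$
We let $\delta\to0$ and then $\varepsilon\to0$.\fin

\noindent{\it Proof of Theorem \ref{T1}.} In Steps 1--3 we assume $g\le c(1+\Phi)$. As in \cite{BMP}, we truncate the nonlinearity and keep the measure fixed.\smallskip

\noindent{\it Step 1. Approximation.} Let
$$g_n(t)=\min\Big\{n,\ \inf_{t'\ge0}\big(g(t')+n|t-t'|\big)\Big\}.$$
These functions are nonnegative and $n$-Lipschitz, vanish at $0$, and increase to $g$ locally uniformly. The map $\sigma\mapsto g_n(|\nabla\G[\nu-\sigma]|)$ sends the closed convex set $\{\sigma\in L^1(\Omega):0\le\sigma\le n\}$ into itself. By Lemma \ref{compact} and the boundedness of $g_n$, it is continuous with relatively compact range. Schauder's theorem gives a fixed point $\sigma_n$, and we have
$$u_n:=\G[\nu-\sigma_n]\le\G[\nu],\qquad\sigma_n=g_n(|\nabla u_n|).$$
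Suppose $v=\G[\tau]$ and $\tau+g_n(|\nabla v|)\le\nu$. Then $\tau-(\nu-\sigma_n)\le n|\nabla(v-u_n)|$, so $v\le u_n$ by Lemma \ref{comp}. This applies to $v=0$, to $v=u_{n+1}$, and to every weak subsolution of (\ref{P}). Thus $u_n$ decreases to a function $u$ with $0\le u\le\G[\nu]$, which lies above all weak subsolutions. Since $u_n\ge0$, we have $\sigma_n\prec\nu$, and so $\sigma_n\in\Sigma$.\smallskip

\noindent{\it Step 2. Convergence.} By Lemma \ref{bal},
$$\int_\Omega\sigma_n\eta\,dx\le\int_\Omega\eta\,d\nu,\qquad\int_{\{\eta<\varepsilon\}}\sigma_n\eta\,dx\le\int_\Omega\min\{\eta,\varepsilon\}d\nu.$$
The measures $\eta\sigma_n$ are therefore bounded and tight in $\Omega$. By Lemma \ref{compact}, along a subsequence $\nabla u_n\to\nabla u$ a.e., hence $\sigma_n\to\sigma:=g(|\nabla u|)$ a.e. By Prokhorov's theorem and Fatou's lemma, we may also assume that $\eta\sigma_n\to\eta(\sigma+\lambda)$ in duality with the bounded continuous functions on $\Omega$, where $\sigma\in L^1(\Omega,\rho^\alpha dx)$ and $\lambda\in\M_+(\Omega,\rho^\alpha)$. For $f\in C_c^\infty(\Omega)$ the function $\G[f]/\eta$ is bounded and continuous. Passing to the limit in $\int u_nf\,dx=\int\G[f]\,d(\nu-\sigma_n)$, we find
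\begin{equation}\label{lim}
u=\G[\nu-g(|\nabla u|)-\lambda].
\end{equation}
So $u$ is a weak subsolution, and it is the largest one.\smallskip

\noindent{\it Step 3. Proof of (i).} For every $M$, dominated convergence applied to $\min\{\sigma_n,M\}$ gives
$$\int\eta\,d(\sigma+\lambda)=\lim_{n\to\infty}\int\sigma_n\eta\,dx\le\int\sigma\eta\,dx+\sup_n\int(\sigma_n-M)_+\,\eta\,dx.$$
By Proposition \ref{conc},
\begin{equation}\label{upper}
\int_\Omega\eta\,d\lambda\le\int_{S_\nu}\eta\,d\nu.
\end{equation}
If $\nu(S_\nu)=0$, then $\lambda=0$ and $u$ is a weak solution.\smallskip

\noindent{\it Step 4. Proof of (ii) and (iii).} Assume $\Phi\le c(1+g)$, and let $u$ be any weak subsolution, written in the form (\ref{lim}) with $\lambda\ge0$. Put $\tau=\nu-g(|\nabla u|)-\lambda$, so that $\nu\le\tau^++g(|\nabla u|)+\lambda$. By Proposition \ref{nec} and Lemma \ref{diff}, the first two measures on the right vanish on $S_\nu$. Hence
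\begin{equation}\label{lower}
\chi_{S_\nu}\nu\le\lambda.
\end{equation}
For a solution $\lambda=0$, which proves (ii). Under the assumptions of (iii), the largest subsolution satisfies both (\ref{upper}) and (\ref{lower}). Thus $\lambda=\chi_{S_\nu}\nu$, which proves (iii).\fin

\subsection{The subcritical case and the power case}

\begin{lemma}\label{env}
Let $g$ be nondecreasing and satisfy (\ref{sub}). Then there is $\Phi$ satisfying $(A)$ such that $g\le c(1+\Phi)$ and (\ref{unif}) holds for every bounded measure $\nu\ge0$.
\end{lemma}
{\it Proof.} Choose $1<p_1<p^*_\alpha<p_2<2\alpha$ and put
$$\Phi(t)=\int_1^\infty\min\{(t/\theta)^{p_1},(t/\theta)^{p_2}\}\,(1+g(\theta))\frac{d\theta}\theta.$$
This is finite by (\ref{sub}), and it satisfies $(A)$ because the integrand does for each $\theta$. Integrating only over $[t,2t]$ shows that $g(t)\le C\Phi(t)$ for $t\ge1$. By Fubini's theorem,
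$$\int_0^\infty\Phi(t)t^{-1-p^*_\alpha}dt=C\int_1^\infty(1+g(\theta))\theta^{-1-p^*_\alpha}d\theta<\infty.$$
With $t=r^{s-N}$, this says that $\int_0^\infty\Phi(r^{s-N})r^{N-1}dr<\infty$. By $(A)$, for bounded $\nu$ we have $\W_\Phi^R[\nu]\le C\int_0^R\Phi(r^{s-N})r^{N-1}dr$ in $\R^N$, with $C$ depending on $\norm\nu$. This gives (\ref{unif}).\fin

\noindent{\it Proof of Theorem \ref{T2}.} (i) Assume (\ref{sub}) and take $\Phi$ from Lemma \ref{env}. Since $\nu$ is locally finite, $S_\nu$ is empty, and Theorem \ref{T1}(i) applies.

Conversely, suppose $0\in\Omega$ and let $u=G(\cdot,0)-\G[\sigma]$, $\sigma=g(|\nabla u|)$, be a weak solution for $\nu=\delta_0$. Near $0$, $G(\cdot,0)$ differs from a positive multiple of $|x|^{2\alpha-N}$ by a smooth function. So there is $c_0>0$ such that $|\nabla G(\cdot,0)|\ge2c_0r_k^{s-N}$ in $D_k=B_{r_k}(0)\setminus B_{r_{k+1}}(0)$ for large $k$. By (\ref{G2}) and dominated convergence,
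$$r_k^{-s}\int_{D_k}|\nabla\G[\sigma]|dx\le C\int_\Omega\min\{1,(r_k/|y|)^{N-s}\}\,\sigma\rho^\alpha dy\to0.$$
By Chebyshev's inequality, $|\nabla u|\ge c_0r_k^{s-N}$ on at least half of $D_k$ for large $k$. Since $\sigma$ is integrable near $0$, we get $\sum_{k\ge0}r_k^Ng(c_0r_k^{s-N})<\infty$. For nondecreasing $g$ this is (\ref{sub}).\smallskip

(ii) Take $\Phi(t)=t^p$, and note that $sp'\le N$. We use the dual description of capacity together with Wolff's inequality (\cite{HW}, \cite[Chapter 2 and Theorem 4.5.2]{AH}): a Borel set $E$ satisfies $C_{s,p'}(E)>0$ if and only if some nonzero finite measure $\mu\ge0$, with compact support in $E$, satisfies
\begin{equation}\label{energy}
\int\W^1_\Phi[\mu]d\mu=\int\!\!\int_0^1\left(\frac{\mu(B_r(x))}{r^{N-sp'}}\right)^{p-1}\frac{dr}r\,d\mu(x)<\infty.
\end{equation}
By Lemma \ref{diff}, no such $\mu$ is supported in $S_\nu$. Hence $C_{s,p'}(S_\nu)=0$, and $\nu(S_\nu)=0$ if $\nu$ vanishes on the sets of zero capacity.

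Conversely, let $\nu(S_\nu)=0$ and $\nu(E)>0$. There is a compact set $K\subset E\cap\Omega$ with $\nu(K)>0$ on which $\W_\Phi^{\rho(x)/2}[\nu](x)$ is bounded. Then $\mu=\chi_K\nu$ satisfies (\ref{energy}), so $C_{s,p'}(E)>0$. The result now follows from Theorem \ref{T1}.\fin

\noindent{\it Remark.} Theorems \ref{T1} and \ref{T2} hold for $\alpha=1$ and $N\ge3$, with the same proofs and $s=1$. Indeed, the first estimate in (\ref{G1}) is then classical \cite{Z}, and the second is the gradient estimate for positive harmonic functions. Lemma \ref{comp} was needed only for bounded $V$. In that case $\tilde G\asymp G$ by Cranston and Zhao \cite{CZ}, and (\ref{pert}) is the usual resolvent identity. Nothing else used $\alpha<1$. In particular, for $\frac N{N-1}\le p<2$ and $\nu\ge0$, the capacity condition shown in \cite{BGV} to be necessary for $-\Delta u+|\nabla u|^p=\nu$ is also sufficient.

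\section{The case of uniformly convergent potentials}

As in \cite{AP}, we view the difference of two solutions as a solution of a linear equation with a drift. Under (\ref{unif}) we can show that this drift satisfies the Kato condition up to the boundary.\medskip

\noindent{\it Proof of Theorem \ref{T3}.} Condition (\ref{lip}) implies $g\le C(1+\Phi)$, and (\ref{unif}) implies $S_\nu=\emptyset$. So a nonnegative solution exists by Theorem \ref{T1}. Let $u_1,u_2$ be two nonnegative weak solutions. Put $\sigma_i=g(|\nabla u_i|)$, so that $\sigma_i\prec\nu$, and let $\omega=\nu+\sigma_1+\sigma_2$.\smallskip

\noindent{\it Step 1. The potential of $\omega$.} By Lemma \ref{bal}, $\norm\omega\le3\norm\nu$ and $a_k[\omega]\le A_k[\omega]\le3A_k[\nu]$ in $\R^N$. We apply Lemma \ref{hardy} to $\nu$, let $m\to\infty$, and then let $n\to\infty$. By (\ref{unif}),
\begin{equation}\label{Wom}
\lim_{m\to\infty}\ \sup_{\R^N}W_m[\omega]=0.
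\end{equation}

\noindent{\it Step 2. The function $V=\chi_\Omega\,h(|\nabla u_1|+|\nabla u_2|)$ satisfies (\ref{kato}).} From now on $a_k$ and $w_k$ refer to $\omega$. Fix $k_0$ with $r_{k_0}>\mathrm{diam}\,\Omega$. By (\ref{G2}), $|\nabla u_i|\le C\sum_{k\ge k_0}(1+r_k/\rho)a_k$ a.e.\ in $\Omega$. Hence
$$V\le C\sum_{k\ge k_0}\theta_kh(a_k),\qquad\mbox{where }\ \theta_k=\chi_\Omega\,(1+r_k/\rho)^{\kappa_2}.$$
Since $\kappa_2<1$ and $\Omega$ is $C^2$, we have $\int_{\Omega\cap B_r(z)}\rho^{-\kappa_2}dx\le Cr^{N-\kappa_2}$ for all $z$ and $r$. Thus
\begin{equation}\label{theta}
\int_{B_{r_j}(z)}\theta_k\,dx\le C2^{\kappa_2(j-k)}r_j^N,\qquad k\le j.
\end{equation}
We claim that, with $l=\min\{j,k\}$,
\begin{equation}\label{jk2}
r_j^{s-N}\int_{B_{r_j}(y)}\theta_kh(a_k)dx\le C2^{-\gamma|j-k|}w_{l-2}(y).
\end{equation}
If $k\le j$, this follows from (\ref{theta}), because $a_k\le Ca_{k-2}(y)$ in $B_{r_j}(y)$. If $k>j$, we use $h(a_k(x))\le Cr_k^{-N}\int_{B_{r_k}(x)}h(a_{k-1})dz$. Fubini's theorem and (\ref{theta}) with equal indices give
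$$\int_{B_{r_j}(y)}\theta_kh(a_k)dx\le C\int_{B_{r_{j-1}}(y)}h(a_{k-1})dz,$$
and (\ref{jk2}) follows from (\ref{jk}).

Summing (\ref{jk2}) over $j\ge m$ and $k\ge k_0$, we obtain for $m\ge n\ge k_0$
$$\int_{B_{r_m}(y)}|x-y|^{s-N}V\,dx\le C\sum_{l\ge k_0}2^{-\gamma(m-l)_+}w_{l-2}(y)\le CW_n[\omega](y)+C_n2^{-\gamma m},$$
where $C_n$ does not depend on $y$ or $m$. We let $m\to\infty$ and then $n\to\infty$. By (\ref{Wom}), this gives (\ref{kato}).\smallskip

\noindent{\it Step 3. Conclusion.} We have $u_1-u_2=\G[\sigma_2-\sigma_1]$ and, by (\ref{lip}),
$$|\sigma_2-\sigma_1|\le C(\chi_\Omega+V)|\nabla(u_1-u_2)|.$$
Lemma \ref{comp}, applied to $\pm(u_1-u_2)$, gives $u_1=u_2$.

Finally, let $g$ be convex and satisfy (\ref{sub}). Then $g$ is nondecreasing, and we take $\Phi$ from Lemma \ref{env}, so that (\ref{unif}) holds for every bounded $\nu\ge0$. For $T\ge1$, the Lipschitz constant of $g$ on $[0,T]$ is at most $g(2T)/T\le C\Phi(T)/T$. This gives (\ref{lip}) and proves the last assertion.\fin

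\end{document}
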